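\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Growth of a Word Web without Multiple Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a word web two words are either linked or not, so the graph has no
multiple edges. The Dorogovtsev--Mendes theory of this web, with its degree
exponents $3/2$ and $3$ and its kernel lexicon of fixed size, neglects this
constraint. Here we analyze their model rigorously with the constraint in
force. The exponents $3/2$ and $3$ describe only the first of an infinite
sequence of epochs. They give way to $4/3$ and $3/2$, then to $5/4$ and
$4/3$, and so on, while the kernel grows in proportion to the vocabulary.
If the number of edges grows as the power $1+a<2$ of the number of words,
the exponent is $2/(1+a)$, instead of the value $1+1/(1+a)$ known for
multigraphs.
\end{abstract}

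\maketitle

A language grows both by coining words and by combining old words in new
ways. The two processes are recorded in the Word Web, the graph in which two
words are adjacent if they have ever been neighbors in a sentence. Its
measured degree distribution has two power-law parts \cite{fs}.

Dorogovtsev and Mendes explained this shape by preferential attachment
\cite{dm,ba}. In their model the arrival of word number $t$ is accompanied
by $ct$ new edges between old words. Their solution has the exponent $3/2$
below a crossover and $3$ above it. It converges to the stationary law
$\frac12B(k,3/2)$, and it contains a kernel of about $1/c$ words that never
grows. The same exponents were found for coauthorship networks \cite{bar}.
This solution, however, allows a pair of words to be linked repeatedly,
which the definition of the Word Web excludes. It must eventually fail,
because its crossover degree $(ct)^2$ overtakes the number of words.

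Later work has not, to our knowledge, determined what replaces it. The
rigorous theory of such accelerated growth concerns multigraphs. With $t$
vertices and about $t^{1+a}$ edges, their exponent is $1+1/(1+a)$
\cite{ars,bo}, in agreement with rate equations \cite{dmacc}. The model
without multiple edges was simulated in Ref.~\cite{kulig}. A similar linking
rule on a fixed vertex set has been analyzed by comparison with a multigraph,
in the range of bounded mean degree \cite{pittel,jw}. Erasing repeated edges
from a graph sampled with fixed word frequencies gives the exponent $2$
\cite{janson,xz}, but there the constraint does not act back on the growth.

Here we treat the growing simple graph itself, at all times and with bounds
uniform in $c$. We prove that the solution of Ref.~\cite{dm} survives only
until $t\sim c^{-3/2}$, when the web is still very sparse. After that, each
increase of $t$ by a factor $c^{-1/2}$ produces a new exponent. For every
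$0<a<1$ the constraint changes the asymptotic exponent as well.

The rules of growth are as follows. Fix $0<a\le1$ and $0<c<1$, and start
from two linked words. Let $k_i$ be the current degree of word $i$, and let
$D=\sum_ik_i$. Stage $t=3,4,\dots$ begins with a \emph{word step}, which
attaches word $t$ to an old word $i$ chosen with probability $k_i/D$. Then
\emph{link steps} are made, one at a time, until there are
$t-1+\lfloor c(t-2)^{1+a}/2\rfloor$ edges. A link step joins two distinct
nonadjacent words $i,j$ with probability $k_ik_j/Z$, where $Z$ is the sum of
$k_ik_j$ over all such unordered pairs. The case $a=1$ is the model of
Ref.~\cite{dm} without loops and multiple edges \cite{remark1}.

We label moments by the number of edges $m$, so that $D=2m$, and write $t$
for the current number of words. Word $s$ is born at the moment $b_s$, with
$b_1=b_2=1$. Call an ordered pair $(i,j)$ \emph{blocked} if $i=j$ or if the
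two words are adjacent. There are at most $2D$ blocked pairs. Put
\[
\pi_i=\frac{k_i}{D},\qquad
p_i=\sum_{j:\,(i,j)\ \text{blocked}}\pi_j,\qquad
p=\sum_i\pi_ip_i .
\]
In the step $m\to m+1$ an existing word $i$ gains an edge with probability
$\delta_mk_iq_i$, where
\begin{equation}
\delta=\frac1D,\ \ q_i=1\ \ \text{(word step)};\qquad
\delta=\frac DZ=\frac{2}{D(1-p)},\ \ q_i=1-p_i\ \ \text{(link step)}.
\label{delta}
\end{equation}
This suggests a random \emph{clock} $\Lambda$ and \emph{nominal degrees}
$w_s$,
\begin{equation}
\Lambda_m=\prod_{l<m}(1+\delta_l),\qquad
w_s(m)=\Lambda_m/\Lambda_{b_s}.
\label{clock}
\end{equation}
Along each realization we use this formula for unborn words too. Let $N(k)$
and $N^*(k)$ be the numbers of existing words with $k_s\ge k$ and with
$w_s\ge k$, respectively. Finally, let
\[
\tau=\lceil c^{-1/a}\rceil,\qquad K=\max(\tau,\sqrt D).
\]

Fix $\eta\in(0,1)$ and assume $c\le1-\eta$. We write $X\lesssim Y$ if
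$X\le CY$ with $C$ depending only on $a$ and $\eta$, and $X\asymp Y$ if this
holds in both directions. A subscript marks any further dependence. Our basic
result is that, \emph{with probability at least $1-\eta$, the following three
statements hold at all moments and for all $\varepsilon\in(0,1)$.}

(I) The clock satisfies $\Lambda\asymp\sqrt t$ for $t\le\tau$, and
$\Lambda\asymp D/\sqrt\tau$ for $t\ge\tau$, $D\le\tau^2$. Once $D\ge\tau^2$,
\begin{equation}
w_s\gtrsim_\varepsilon\sqrt D\quad\text{for }s\le(1-\varepsilon)\sqrt D,
\qquad
w_s\lesssim_\varepsilon\sqrt D\quad\text{for }s\ge(1+\varepsilon)\sqrt D .
\label{main}
\end{equation}

(II) The clock determines the degree distribution. For $1\le k\le K$,
\begin{equation}
N(k)\lesssim N^*(k)+1,\qquad
N(k/C_\varepsilon)\ge(1-\varepsilon)N^*(k).
\label{count}
\end{equation}

(III) The largest degree is $\lesssim\sqrt D+\tau(\ln\tau)^{1/a}$. For
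$t\ge\tau$, the smallest set of words that holds at least half of all edge
ends has size $\asymp K$.

The meaning of Eq.~(\ref{main}) is simple. Preferential attachment tries to
put all the edges among the oldest words, but $D/2$ distinct edges need at
least $\sqrt D$ words. The clock therefore runs just fast enough to bring
word number $\sqrt D$ up to degree $\sqrt D$. The difficulty is to exclude
another scenario, in which a few hubs absorb many edges, become adjacent to
the younger words, and so slow their growth. We now give the proof, in which
an entropy inequality rules this scenario out.

We start with facts that hold in every realization. One has $D\asymp t$ for
$t\le\tau$ and $D\asymp t(t/\tau)^a$ for $t\ge\tau$. De Caen's inequality
\cite{decaen} states that $\sum_ik_i^2\le m[2m/(t-1)+t-2]$ in any simple
graph with $t$ vertices and $m$ edges. Before a link step, therefore,
\[
2Z\ge\sum_ik_i(t-1-k_i)\ge m\Bigl(t-\frac{2m}{t-1}\Bigr)\ge(1-c)\,m\,(t-2).
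\]
So link steps are always possible, and $\delta\lesssim1/t$ in every step. A
stage has $O(t)$ steps, so $\Lambda$ changes by a bounded factor during a
stage. Moreover $\delta\asymp\ln(1+\delta)$, and for each fixed $\alpha>0$,
\begin{equation}
\sum_{l<m}\delta_l\,(\Lambda_l/\Lambda_m)^\alpha\lesssim_\alpha1 .
\label{geom}
\end{equation}

Since $\delta\ge1/D$, the ratio $\Lambda/\sqrt D$ never decreases. Since
$\delta\ge2/D$ in link steps, $\Lambda/D$ can decrease only in a word step,
and then by a factor of at most $e^{\delta}$. The $\delta$'s of all word
steps after $b_\tau$ add up to $O(\sum_{t\ge\tau}\tau^at^{-1-a})=O(1)$. Hence
\begin{equation}
\Lambda_l/D_l\lesssim\Lambda_m/D_m\qquad(b_\tau\le l\le m).
\label{mono}
\end{equation}
At most $ct^{1+a}$ link steps occur up to stage $t$. Summing over dyadic
ranges of $t$, we find that the $\delta$'s of the link steps with $t=O(\tau)$
also add up to $O(1)$. A word step has $\delta\le1/(2t-2)$. Thus
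$\Lambda\asymp\sqrt t$ for $t=O(\tau)$, which gives the first part of (I).

Applied at birth moments, the two monotonicity properties give, for $i\ge s$,
\begin{equation}
w_i\lesssim(s/i)^{1/2}w_s,\qquad\text{and}\qquad
w_i\lesssim(s/i)^{1+a}w_s\ \ \text{if }s\ge\tau .
\label{decay}
\end{equation}
Define $f_s=sw_s/D$. For $i\ge s\ge\tau$ and $m\ge l\ge b_\tau$ we have
\begin{equation}
f_s\lesssim f_{s+1},\qquad
f_i\lesssim\Bigl(\frac si\Bigr)^af_s,\qquad
f_s(b_s)\asymp\Bigl(\frac\tau s\Bigr)^a,\qquad
\frac{f_s(l)}{f_s(m)}=\frac{\Lambda_lD_m}{\Lambda_mD_l}\lesssim1 .
\label{f}
\end{equation}
Let $U(r)=D^{-1}\sum_{i\le t}\min(w_i,r)$ and $\theta=a/(1+a)$. Suppose that
$s\ge\tau$ and $W\ge\max(w_s,r)$. Splitting the sum at
$i=s(W/r)^{1/(1+a)}$ and using Eq.~(\ref{decay}), we obtain
\begin{equation}
U(r)\lesssim\frac{sW}{D}\Bigl(\frac rW\Bigr)^{\theta},
\qquad\text{in particular}\qquad U(w_s)\lesssim f_s .
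\label{U}
\end{equation}

Randomness enters the proof through four estimates. With suitable constants,
each of them holds at all moments with probability at least $1-\eta/4$. Let
$\xi_i$ indicate that the existing word $i$ gains an edge in a given step,
and let a prime denote a value after that step.

The first two estimates use the same device. Suppose that each $X_i$ is a
nonnegative supermartingale, equal to an absolute constant until $b_i$.
Suppose also that $X_i'=\alpha_i+d_i\xi_i$, with $\alpha_i$ and $d_i$ known
before the step, and that
$\mathbb E\sum_{\rm steps}d_i^2\xi_i\lesssim1$. At most two of the $\xi_i$
are nonzero, so $(\sum_id_i\xi_i)^2\le2\sum_id_i^2\xi_i$. The martingale part
of $\sum_{i\le n}X_i$ therefore has total variance $O(n)$. By Doob's
inequality, it ever exceeds $Bn$ with probability $O(B^{-2}n^{-1})$. Summing
over $n=1,2,4,\dots$ and taking $B$ large, we get
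$\sum_{i\le n}X_i\lesssim n$ for all $n$ and at all moments.

For the first estimate take $X_i=k_i^{(3)}/w_i^3$, where
$k^{(r)}=k(k+1)\cdots(k+r-1)$ \cite{mori}. This is a supermartingale, because
the conditional mean of $k'^{(r)}$ is at most $(1+r\delta)k^{(r)}$. Here
$d_i=3(k_i+1)(k_i+2)/w_i'^3$, so the conditional mean of $d_i^2\xi_i$ is at
most $9\delta k_i^{(5)}/w_i'^6$. Since $(1+\delta)^6-1-5\delta\ge\delta$,
this is at most nine times the expected decrease of the nonnegative quantity
$k_i^{(5)}/w_i^6$, which starts from $120$. The device applies. Summation by
parts then gives, for every nonincreasing sequence $v_i\ge0$,
\begin{equation}
\sum_{i\le t}v_i\,(1+k_i/w_i)^3\lesssim\sum_{i\le t}v_i .
\label{E1}
\end{equation}
In particular, $\sum_i\min(k_i,r)^\alpha\lesssim\sum_i\min(w_i,r)^\alpha$ for
$0<\alpha\le3$ and $0<r\le\infty$.

For the second estimate set $R_i=0$ at birth and
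$R_i'=\max(0,R_i+\delta q_i-\xi_i/k_i)$. Take $X_i=(1+R_i^2)^{1/2}+1/k_i$,
and let $P=\delta k_iq_i$. The increment $\delta q_i-\xi_i/k_i$ has mean zero
and variance at most $P/k_i^2$. The function $(1+x^2)^{1/2}$ is smallest at
$0$, and its first two derivatives are at most $1$ in absolute value. So the
first term of $X_i$ gains at most $P/(2k_i^2)$ on average, while the second
loses $P/[k_i(k_i+1)]$, which is no less. Also $|d_i|\le2/k_i$, whence
$\sum d_i^2\xi_i\le4\sum_kk^{-2}$. The device and the definition of $R_i$ give
\begin{equation}
\sum_{i\le n}R_i\lesssim n,\qquad
\ln\frac{k_i(m)}{k_i(l)}\ge\sum_{u=l}^{m-1}\delta_uq_i(u)-R_i(m)-1
\quad(b_i\le l\le m).
\label{E2}
\end{equation}

The third estimate is the entropy inequality. With $\ln^+=\max(\ln,0)$, put
\[
h=\frac12\sum_{i,j}\pi_i\pi_j\ln^+\frac{D}{k_ik_j}.
\]
Give the step that creates the edge $\{i,j\}$ the score
$G=\ln^+[D/(k_i'k_j')]$. In a link step $k_i'k_j'\le4k_ik_j$, and each
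unblocked ordered pair has weight $\frac12\delta D\pi_i\pi_j$. Each blocked
pair contributes at most $1/D$ to the double sum. The conditional mean of $G$
is therefore at least $\delta D(h-1)-\ln4\ge\delta D(h-2)$. In a word step it
is at least $\sum_i\pi_i\ln(D/k_i)-\ln2\ge2h-\ln2\ge\delta D(h-2)$.

On the other hand, the values $k_i'$ recorded by the edges of word $i$ run
through $1,\dots,k_i$. We use $\ln^+x\le\ln x+1/x$ and $\ln k!\ge k\ln k-k$,
and the fact that no pair occurs twice among the edges. At the moment $m$
this gives
\[
\sum_{l<m}G_l\le m\ln D-\sum_i\ln k_i!+\sum_{\text{edges}}\frac{k_ik_j}{D}
\le\frac D2\sum_{i,j}\pi_i\pi_j\ln\frac{D}{k_ik_j}+\frac{3D}2
\le D\Bigl(h+\frac32\Bigr).
\]
The martingale part of $\sum_{l<m}G_l$ has variance at most $m\ln^2(2m)$. By
Doob's inequality on dyadic ranges, its absolute value is $\lesssim m$ for all
$m$. Since $G\ge0$, we conclude that for all $m_0\le m$,
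\begin{equation}
\sum_{l=m_0}^{m-1}\delta_lD_l\,(h_l-2)\le D_m\,(h_m+C).
\label{E3}
\end{equation}

The fourth estimate controls the largest degree. Fix $n\ge2$ and $i\le n^2$.
Let $z$ be $n+1$ plus the number of edges that word $i$ gains, after its
birth, to words $j>n$. Then $k_i\le z$. Let $\zeta$ indicate that $z$
increases in a step. This has probability at most $z\mu$, where $\mu=0$
before $b_n$, and afterwards $\mu=\delta$ in word steps and
$\mu=\delta\sum_{j>n}\pi_j$ in link steps. Since $e^{n/z}-1\le2n/z$, the
process $\exp[n\sum(\zeta/z-2\mu)]$ is a supermartingale. It ever exceeds
$e^{Bn}$ with probability at most $e^{-Bn}$. Summing over $i$ and $n$, and
noting that $\ln[z/(n+1)]\le\sum\zeta/z$, we get
\begin{equation}
k_i(m)\lesssim n\exp\Bigl(2\sum_{l<m}\mu_l\Bigr)\qquad(n\ge2,\ i\le n^2).
\label{E4}
\end{equation}

From now on we fix a realization that obeys Eqs.~(\ref{E1})--(\ref{E4}), and
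the argument is deterministic. In a simple graph any $r$ words have total
degree at most $\sum_i\min(k_i,r)$, which is $\lesssim DU(r)$ by
Eq.~(\ref{E1}). This gives the first of the following bounds, and
Eq.~(\ref{E1}) gives the other two directly:
\begin{equation}
p_j\lesssim U(k_j),\qquad
\sum_{i:\,k_i\le r}\pi_i\lesssim U(r),\qquad
\sum_{i>s}\pi_i\lesssim U(w_s).
\label{mass}
\end{equation}

To bound degrees from below, let $p^{(s)}$ be the largest $p_j$ among the
words with $k_j\le w_s$, or zero if there are none. Define the \emph{loss}
$L_s(m)$ as the sum of $\delta_lp^{(s)}(l)$ over the link steps with
$b_s\le l<m$. Take a word $i\le s$ with $k_i(m)<w_s(m)$. It had $k_i\ge w_s$
at $b_s$, so let $l-1$ be the last moment before $m$ at which this was true.
Then $k_i(l)\gtrsim w_s(l)$, and $p_i\le p^{(s)}$ from $l$ to $m$. By
Eq.~(\ref{E2}), $k_i\gtrsim w_se^{-R_i-L_s}$ at the moment $m$. Markov's
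inequality for the $R_i$ now shows that, for $s\le t$,
\begin{equation}
\text{at least $(1-\varepsilon)s$ of the $s$ oldest words have }
k_i\gtrsim_\varepsilon w_se^{-L_s}.
\label{low}
\end{equation}

Consider first the early growth, with $t\ge\tau$. Put
$\omega=(\sum_i\pi_i^{3/2})^{2/3}$. We know that
$\Lambda_{b_i}\asymp\sqrt i$ for $i\le\tau$. With Eqs.~(\ref{decay}) and
(\ref{E1}) this gives $\sum_ik_i^{3/2}\lesssim\tau w_\tau^{3/2}$, that is,
$\omega\lesssim f_\tau\tau^{-1/3}$. By H\"older's inequality, any $r$ words
hold a share of at most $r^{1/3}\omega$ of the edge ends, and
$p\le(2D)^{1/3}\omega^2$. Thus
\begin{equation}
p_j\lesssim f_\tau\,(k_j/\tau)^{1/3},\qquad
p\lesssim f_\tau^2\,(D/\tau^2)^{1/3}.
\label{holder}
\end{equation}

At $b_\tau$ we have $f_\tau\le1$. A word step does not increase $f_\tau$. By
Eq.~(\ref{delta}), a link step multiplies it by
$(1+\delta)/(1+2/D)\le1+p\delta$. Let $\varepsilon_0<1$ be a small constant.
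As long as $f_\tau\le2$ and $D\le\varepsilon_0\tau^2$, Eq.~(\ref{holder})
gives $p\le1/2$. Then $\delta\le4/D$ and
$\sum p\delta\le C\varepsilon_0^{1/3}<\ln2$. By induction, $f_\tau\le2$ up to
and including the first moment $m_*\ge b_\tau$ with $D>\varepsilon_0\tau^2$.
At that moment $D\asymp\tau^2$. Using Eqs.~(\ref{f}), (\ref{holder}) and
(\ref{geom}), and recalling that the link steps before $b_\tau$ contribute
$O(1)$ to any loss, we obtain
\begin{equation}
f_\tau(m)\asymp1\quad(b_\tau\le m\le m_*),\qquad
L_s(m)\lesssim1+[w_s(m)/\tau]^{1/3}\quad(m\le m_*).
\label{early}
\end{equation}
In particular, $w_s(m_*)\lesssim\tau$ and $L_s(m_*)\lesssim1$ for all
$s\gtrsim\tau$.

We come to the central step. We claim that there is a constant $A$ such that
\begin{equation}
f_{n(m)}(m)\le1\quad\text{for all }m\ge m_*,\qquad\text{where }
n(m)=\lceil A\sqrt{D_m}\,\rceil .
\label{claim}
\end{equation}
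We shall choose a large number $T$, and then $A$ large in terms of $T$. Until
the claim is proved, the implicit constants depend on neither. Since
$n(m_*)\gtrsim A\tau$, we have $f_n(m_*)\lesssim A^{-a}$ for all
$n\ge n(m_*)$. So the claim holds at $m_*$.

Suppose that it holds for $m_*\le l<m$, and let $n\ge n(m)$. Then
Eq.~(\ref{f}) gives $f_n(l)\lesssim(D_l/D_m)^{a/2}$. In particular
$f_n(m)\lesssim f_n(m-1)\lesssim1$, and so also
$f_n(l)\lesssim(\Lambda_l/\Lambda_m)(D_m/D_l)$. Eliminating $D_l/D_m$ between
the two bounds, we find
\begin{equation}
f_n(l)\lesssim(\Lambda_l/\Lambda_m)^\kappa\qquad(m_*\le l\le m),\qquad
\kappa=\frac{a}{2+a}.
\label{past}
\end{equation}

Now assume that the claim first fails at $m_1$. Put $n=n(m_1)$ and
$x_l=\Lambda_l/\Lambda_{m_1}$. Then $1<f_n(m_1)\lesssim1$, and
\begin{equation}
x_l\le f_n(l)\lesssim x_l^\kappa\qquad(m_*\le l\le m_1).
\label{squeeze}
\end{equation}
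At the moment $m_1$ we have $w_n\asymp\sqrt D/A$. By Eqs.~(\ref{mass}) and
(\ref{U}), the words of degree at most $r\le w_n$ hold a share
$\lesssim(r/w_n)^\theta$ of the edge ends. Therefore
\begin{equation}
h_{m_1}\le\sum_i\pi_i\ln^+\frac{\sqrt D}{k_i}
=\int_0^{\sqrt D}\frac{dr}{r}\sum_{i:\,k_i\le r}\pi_i\le\ln A+C .
\label{hup}
\end{equation}
We shall contradict this by showing that $h$ was already large at an earlier
time, and that Eq.~(\ref{E3}) amplifies it.

Let $m_0$ be the first moment with $x\ge e^{-T}$, and let $\bar m$ be the
first with $\Lambda\ge2\Lambda_{m_0}$. Since $x_{m_*}\lesssim A^{-a}$, we have
$m_*<m_0<\bar m<m_1$. Between $m_0$ and $\bar m$, both $\Lambda$ and $D$
change by bounded factors, and $x\asymp e^{-T}$. Also
$D_{m_1}\le e^{2T}D_{m_0}$, because $\Lambda/\sqrt D$ does not decrease.

Let $s$ be the largest integer in $[\tau,n]$ with $f_s(m_0)\ge1/T$. It exists
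because $f_\tau\gtrsim1$. It is less than $n$ because
$f_n(m_0)\lesssim e^{-\kappa T}$. By Eq.~(\ref{f}), $f_s\asymp1/T$ throughout
$[m_0,\bar m]$. From $e^{-T}\le f_n(m_0)\lesssim(s/n)^a$ we get
$s\gtrsim e^{-T/a}n$, so for large $A$,
\begin{equation}
s^2\ge16AD_{m_1}.
\label{sbig}
\end{equation}
Word $s$ exists at $m_0$, since otherwise
$f_s(m_0)\lesssim(\tau/s)^a\lesssim A^{-a/2}$. For $m_*\le l\le\bar m$,
Eqs.~(\ref{mass}), (\ref{U}), (\ref{f}) and (\ref{squeeze}) give
\[
p^{(s)}(l)\lesssim f_s(l)=f_s(m_0)\,\frac{f_n(l)}{f_n(m_0)}
\lesssim\frac1T\min\bigl(1,e^Tx_l^\kappa\bigr).
\]
The steps with $x_l\ge e^{-T/\kappa}$ have $\sum\delta_l\lesssim T$. The
others have $\sum\delta_le^Tx_l^\kappa\lesssim1$ by Eq.~(\ref{geom}).
Together with $L_s(m_*)\lesssim1$, this shows that $L_s(\bar m)\lesssim1$.

By Eq.~(\ref{low}), at each moment of $[m_0,\bar m]$ at least $s/2$ words have
degree $\gtrsim w_s$. At most $s/4$ words have degree above $4D/s$. So the
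words of degree at most $4D/s$ hold a share $\gtrsim f_s\asymp1/T$ of the
edge ends. By Eq.~(\ref{sbig}), any two of them satisfy $D/(k_ik_j)\ge A$.
Hence
\begin{equation}
h_l\gtrsim T^{-2}\ln A\qquad(m_0\le l\le\bar m).
\label{seed}
\end{equation}

Between $m_0$ and $m_1$ the $\delta$'s add up to $O(T)$. On this interval,
Eq.~(\ref{E3}) therefore implies, for a suitable constant $C_1$,
\[
S_m\equiv\sum_{l=m_0}^{m-1}\delta_lD_lh_l-C_1TD_{m_1}\le D_mh_m ,
\qquad\text{and so}\qquad S_{m+1}\ge(1+\delta_m)S_m .
\]
Between $m_0$ and $\bar m$ the $\delta$'s add up to at least $\ln2$. By
Eq.~(\ref{seed}) and $D_{m_1}\le e^{2T}D_{m_0}$, we have
$S_{\bar m}\gtrsim T^{-2}D_{m_0}\ln A$ for large $A$. Consequently,
\[
h_{m_1}\ge\frac{\Lambda_{m_1}S_{\bar m}}{\Lambda_{\bar m}D_{m_1}}
\gtrsim\frac{\ln A}{T^2}\,\frac{f_n(m_1)}{f_n(m_0)}
\gtrsim\frac{e^{\kappa T}}{T^2}\,\ln A .
\]
For large $T$ this contradicts Eq.~(\ref{hup}). The claim (\ref{claim}) is
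proved, and $A$ is henceforth an ordinary constant.

Statement (II) follows. For $m\ge m_*$ the claim says that
$w_{n(m)}\le\sqrt D/A$. Taking $s=n(m)$ and $W=\sqrt D$ in Eq.~(\ref{U}), we
get
\begin{equation}
U(r)\lesssim(r/\sqrt D)^\theta\qquad(r\le\sqrt D).
\label{Ulate}
\end{equation}
Hence $p^{(s)}\lesssim(w_s/\sqrt D)^\theta$ for every $s$. By
Eq.~(\ref{mono}),
$w_s(l)/\sqrt{D_l}\lesssim(\Lambda_l/\Lambda_m)^{1/2}w_s(m)/\sqrt{D_m}$ for
$m_*\le l\le m$. Equations (\ref{geom}) and (\ref{early}) now show that, at
any moment,
\begin{equation}
w_s\lesssim K\quad\text{implies}\quad L_s\lesssim1 .
\label{loss}
\end{equation}
Let $s=N^*(k)$. If $s\ge1$, then $k\le w_s\lesssim k$, and Eqs.~(\ref{low})
and (\ref{loss}) give the lower bound in Eq.~(\ref{count}). For the upper
bound, Eqs.~(\ref{E1}) and (\ref{decay}) give
\[
N(k)\lesssim\sum_i\min(w_i/k,1)^3
\lesssim s+\sum_{i>s}\Bigl(\frac{s+1}{i}\Bigr)^{3/2}\lesssim s+1 .
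\]

Next we complete (I). Up to $m_*$, the relation $\Lambda\asymp D/\sqrt\tau$
is Eq.~(\ref{early}). For $m\ge m_*$ and $D\le\tau^2$ we have
$n=n(m)\asymp\tau$, so
$\Lambda=w_n\Lambda_{b_n}\lesssim\tau^{3/2}\asymp D/\sqrt\tau$. The reverse
bound is Eq.~(\ref{mono}). If $D\ge\tau^2$, then $t>\tau$, and so $m\ge m_*$.

For the first half of Eq.~(\ref{main}), let $s\le(1-\varepsilon)\sqrt D$. If
$s<\tau$, then $w_s\ge w_\tau\gtrsim D/\tau\ge\sqrt D$. Otherwise we note that
the $s$ oldest words span at most $(1-\varepsilon)D/2$ edges. Every other
edge has an end at a younger word, so
$\varepsilon/2\le\sum_{i>s}\pi_i\lesssim f_s\le w_s/\sqrt D$.

For the second half, let $s\ge(1+\varepsilon)\sqrt{D_m}$. We may assume that
$w_s(m)>\sqrt{D_m}$, and that $D_m$ is large in terms of $\varepsilon$. Let
$l$ be the first moment from $m_*$ on with $w_s\ge\sqrt D$. Then
$w_s(l)\asymp\sqrt{D_l}$; if $l=m_*$, this follows from
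$w_s(m_*)\lesssim\tau$. The claim forces $s<n(l)$, so $D_l\asymp D_m$. By
Eqs.~(\ref{low}) and (\ref{loss}), at least $(1+\varepsilon/2)\sqrt{D_m}$
words have degree $\gtrsim_\varepsilon\sqrt{D_m}$ from $l$ on. The web has
only $D_m/2$ edges at the moment $m$, so at least $\varepsilon D_m/2$ pairs of
these words remain unlinked until then. Between $l$ and $m$, therefore,
$Z\gtrsim_\varepsilon D_m^2$ and $\delta\lesssim_\varepsilon1/D_m$. There are
fewer than $D_m$ such steps, so
$w_s(m)\lesssim_\varepsilon w_s(l)\lesssim\sqrt{D_m}$.

It remains to prove (III). Apply Eq.~(\ref{E4}) with the least integer $n$
that exceeds $n(m)$, $\tau$ and $\tau(\ln\tau)^{1/a}$. It covers all words,
since $t\le D\le n^2$. The word steps contribute $O(1)$ to $\sum\mu$. In link
steps, $\mu\lesssim\delta f_n$. Those before $m_*$ contribute
$\lesssim(\tau/n)^a\ln\tau\le1$ by Eq.~(\ref{early}), and the later ones
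contribute $O(1)$ by Eqs.~(\ref{past}) and (\ref{geom}). So all degrees are
$\lesssim n$. As for the edge ends, the words $i>MK$ hold a share
$\lesssim M^{-a}$ for large $M$, by Eqs.~(\ref{mass}), (\ref{f}),
(\ref{early}) and (\ref{claim}). Conversely, any $r\le K$ words hold a share
$\lesssim(r/K)^{1/3}$ before $m_*$, by the bound on $\omega$, and
$\lesssim(r/K)^\theta$ afterwards, by Eq.~(\ref{Ulate}). This completes the
proof of (I)--(III).

We now extract the degree distribution, beginning with the Word Web, $a=1$.
Let $\lambda(y)$ be the value of $\ln\Lambda$ when the web has
$\lfloor e^y\rfloor$ words, taken at the end of the stage (and zero for
$e^y<3$). Put $\ell=\frac12\ln(1/c)$. By (I), $\lambda=y/2+O(1)$ for
$y\le2\ell$, and then $\lambda=2y-3\ell+O(1)$ until $D$ reaches $\tau^2$, at
$y=3\ell+O(1)$. Beyond that point $\ln\sqrt D=y-\ell+O(1)$, and
Eq.~(\ref{main}) with $\varepsilon=1/2$ becomes the delay relation
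\begin{equation}
\lambda(y-\ell-C)-C\le\lambda(y)-(y-\ell)\le\lambda(y-\ell+C)+C .
\label{delay}
\end{equation}

Let $\bar\lambda$ be the continuous function with $\bar\lambda(0)=0$ that has
slope $g_1=1/2$ on $[0,2\ell]$ and slope $g_\nu=\nu$ on
$[\nu\ell,(\nu+1)\ell]$, $\nu=2,3,\dots$. It satisfies
$\bar\lambda(y)=\bar\lambda(y-\ell)+y-\ell$ for $y\ge3\ell$, and it agrees
with $\lambda$ within $O(1)$ while $D\le\tau^2$. Suppose that
$y\le(\nu+1)\ell$. If $\ell\ge2C$, each use of Eq.~(\ref{delay}) lowers $y$ by
at least $\ell/2$ and adds an error $O(\nu)$. If $\ell<2C$, then $y$ itself is
$O(\nu)$. In both cases $\lambda(y)=\bar\lambda(y)+O_\nu(1)$, uniformly
in~$c$.

Thus $w_s\asymp_\nu\exp[\bar\lambda(\ln t)-\bar\lambda(\ln s)]$, and (II)
converts this into degrees. Put $t_\nu=c^{-\nu/2}$, and call
$t_\nu\le t\le t_{\nu+1}$ epoch $\nu$, for $\nu\ge2$. Throughout this epoch,
\begin{equation}
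N(k)\asymp_\nu
\begin{cases}
t\,k^{-1/\nu}, & k\le k_{cross},\\[2pt]
t_\nu\,(k_{cross}/k)^{1/g_{\nu-1}}, & k\ge k_{cross},
\end{cases}
\qquad k_{cross}=(t/t_\nu)^\nu .
\label{stair}
\end{equation}
This holds for $1\le k\le k_{cut}/C_\nu$, where
$k_{cut}=\min(c^{3/2}t^2,1/c)$ for $\nu=2$ and $k_{cut}=\sqrt c\,t$ for
$\nu\ge3$. In the interior of an epoch, both ranges extend over a power of
$1/c$.

Writing $N(k)\propto k^{1-\gamma}$, we read off the exponents below and above
the crossover:
\begin{equation}
\bigl(\tfrac32,\,3\bigr)\quad\text{for }\nu=2,\qquad
\Bigl(1+\frac1\nu,\ 1+\frac1{\nu-1}\Bigr)\quad\text{for }\nu\ge3 .
\label{exps}
\end{equation}
The epoch $\nu=2$ reproduces the exponents and the crossover of
Ref.~\cite{dm}. It also reproduces the cutoff $c^{3/2}t^2$ until this reaches
$1/c$, at $t\sim c^{-5/4}$. By (III), no degree in this epoch exceeds the
order $\tau\ln\tau$. In every later epoch a new power law appears at small
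degrees and spreads upward. When it reaches the cutoff, the next one appears.

The stationary law of Ref.~\cite{dm} fails for every fixed $c<1$, and not
only for small $c$. Indeed, $\sqrt D/t\to\sqrt c$ as $t\to\infty$. By
Eqs.~(\ref{main}) and (\ref{count}), at least
$(1-\varepsilon)\lfloor(1-\varepsilon)\sqrt D\rfloor$ words have degree of
order $t$. Since $\varepsilon$ and $\eta$ are arbitrary, almost surely
\begin{equation}
\liminf_{t\to\infty}N(k)/t\ge\sqrt c\qquad\text{for every fixed }k .
\label{escape}
\end{equation}
So the degree distribution converges neither to $\frac12B(k,3/2)$ nor to any
other probability distribution.

For $a<1$ a single exponent emerges. Fix $c$, let the constants depend on it,
and put $\beta=(1+a)/2$. Now $\ln\sqrt D=\beta y+O(1)$, so Eq.~(\ref{delay})
holds for large $y$ with $\beta y$ in place of $y-\ell$. Let $\Delta(y)$ be
the supremum of $|\lambda(u)-\beta u/(1-\beta)|$ over $u\le y$. Then
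$\Delta(y)\le\Delta(\beta y+C)+C$, whence $\Delta(y)=O(\ln y)$. By (I)--(III),
almost surely and with random constants,
\begin{equation}
N(k)=t\,k^{-(1-a)/(1+a)}\,(\ln t)^{O(1)}\quad(1\le k\le t^\beta/C),
\qquad\max_ik_i\asymp t^{\beta}.
\label{power}
\end{equation}
The exponent is $\gamma=2/(1+a)$. It is strictly below the multigraph value
$1+1/(1+a)$, although the density of edges tends to zero. The relation
$\gamma=2/(1+a)$ is known as a consistency condition for graphs that are
assumed to follow a single power law up to the structural or natural cutoff
\cite{sbm,lkf}. Here both the power law and the cutoff are derived from the
growth rule. That condition alone does not give the sequence (\ref{exps}).

Let us locate the measured Word Web in this picture. Its parameters are
$t\approx4.7\times10^5$ and $ct\approx70$ \cite{fs,dm}. They give
$t_3=c^{-3/2}\approx5.5\times10^5$, so the web is at the end of the epoch
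$\nu=2$. Accordingly, three scales nearly coincide: the crossover
$(ct)^2\approx4.9\times10^3$, the structural cutoff
$\sqrt D\approx5.8\times10^3$, and $1/c\approx6.7\times10^3$. The exponent
$3/2$ below the crossover is compatible with the absence of multiple edges.
The explanation of the tail above it is in doubt. In the multigraph, a word
at the fitted cutoff $10^{5.2}$ and a word at the crossover would share about
$k_ik_j/D\approx20$ edges. Our constants are not explicit, so these are
comparisons of orders of magnitude, and not a fit.

The conclusion about the kernel lexicon changes too. If the kernel is the
smallest set of words that holds half of the connections, then by (III) its
size is of order $\max(1/c,\sqrt c\,t)$. It is constant only until
$t\sim c^{-3/2}$, and is proportional to the vocabulary afterwards. If it is
defined as in Ref.~\cite{dm}, by $k>k_{cross}$, then by Eq.~(\ref{stair}) its
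size is of order $t_\nu$. It is constant within an epoch and gains a factor
$c^{-1/2}$ from one epoch to the next.

Some questions remain open. We have bounded the cumulative distribution, and
have not found its amplitudes or the individual probabilities $P(k)$. The
constants in Eq.~(\ref{stair}) depend on $\nu$, so for $a=1$ and fixed $c$ we
do not obtain the full shape of the distribution as $t\to\infty$. Our results
also concern the model, and real texts need not follow its linking rule.

In summary, we have determined how a preferentially growing web evolves when
each pair of words can be linked only once. Once $D$ exceeds $\tau^2$, its
growth is governed by one condition: word number $\sqrt D$ is the one that is
just reaching degree $\sqrt D$. For the Word Web this condition turns the
two-regime law into the sequence of exponents $3,\frac32,\frac43,\frac54,\dots$,
of which two neighbors are seen at a time. For slower acceleration it gives
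the exponent $2/(1+a)$.

\begin{thebibliography}{99}
\bibitem{remark1} The shift from $t$ to $t-2$ ensures that the required edges
fit into a simple graph from the start. For $a=1$ there are about $ct$ link
steps per stage and $D\approx2t+ct^2$, as in Ref.~\cite{dm}. We update the
degrees after every edge.
\end{thebibliography}

\end{document}
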